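# Marginal join-the-shortest-queue under extreme congestion: steady state, metastability, and all equilibria of the reflected Atlas model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Budhiraja and Loeser proved that, on bounded time intervals, the shortest queues of an $n$-server marginal join-the-shortest-queue system converge to a reflected infinite Atlas model. They left the steady state of the queueing system open and conjectured metastability. We approximate the entire $n$-dimensional stationary law by an explicit measure, with total variation error between $cn^{-1/2}$ and $Cn^{-1/2}\log n$. We extend the diffusion limit to time windows that start arbitrarily late, and show that metastability ends exactly on the time scale $n^2$. We also determine all stationary laws of the reflected Atlas model and their exact domains of attraction.

## 1. Introduction

### 1.1 The model

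There are $m\ge2$ queues with exponential servers of rate 1. Each queue has its own Poisson arrival stream of rate $\lambda\in(0,1)$. One further Poisson stream of rate $\beta>0$, the *JSQ stream*, joins a shortest queue. Put
$$\gamma=1-\lambda,\qquad \alpha=m\gamma,\qquad \varepsilon=\alpha-\beta,$$
and assume $\varepsilon>0$. Let $X(t)$ be the vector of queue lengths. The ranked vector $X_{(1)}\le\dots\le X_{(m)}$ is a Markov chain whose law does not depend on how ties are broken. Let $\pi$ be its stationary law, regarded as an exchangeable law on $\mathbb N_0^m$. The *free system* $X^0$ is obtained by deleting the JSQ stream.

Write
$$S(x)=\sum_i x_i,\qquad M(x)=\min_i x_i,\qquad H_k(x)=\#\{i:x_i\le k\}.$$
We write $\mu f$ for $\int f\,d\mu$, and $\preceq$ for stochastic order of ranked vectors. "Increasing" means coordinatewise nondecreasing. Adding a scalar to a vector adds it to every coordinate.

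The system of [BBL], with time slowed by a factor $n$, is
$$m=n,\qquad \gamma=an^{-3/2},\qquad \beta=bn^{-1/2},\qquad a>b>0. \tag{1}$$
As in the verbal description and the ranked representation in [BBL], the JSQ stream has total rate $\beta$ also at ties. The diffusion-scaled process is
$$\hat X^n(t)=n^{-1/2}\big(X_{(1)}(nt),\dots,X_{(n)}(nt),0,0,\dots\big)\in\mathbb R_+^\infty,$$
where $\mathbb R_+^\infty$ has the product topology.

### 1.2 Best previously known results

Let $\Lambda_0$ be the set of nondecreasing sequences $x$ in $\mathbb R_+$ with $\sum_i e^{-cx_i^2}<\infty$ for all $c>0$. The reflected Atlas model is
$$dY_i=b\,\mathbf 1\{Y_i=M(Y)\}\,dt+\sqrt2\,dB_i+dL_i,\qquad i\ge1, \tag{2}$$
where $L_i$ is the reflection term at 0. For $A>b$, let $\nu_A$ be the law on $\Lambda_0$ under which $x_1,x_2-x_1,x_3-x_2,\dots$ are independent exponentials with rates $A-b,A,A,\dots$.

We use the following results of Banerjee, Budhiraja and Loeser [BBL].

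**(K1)** (Theorem 2.1 and Sections 2–3.) For initial laws on $\Lambda_0$, equation (2) has a weak solution, unique in law. The minimizer is unique at almost every time. The ranked process is a continuous Markov process on $\Lambda_0$. We call its semigroup $Q_t$.

**(K2)** (Theorem 2.2.) Suppose that $\hat X^n(0)\Rightarrow\mu$ with $\mu(\Lambda_0)=1$, and that
$$\lim_{N\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\sum_{i=N}^n e^{-\theta\hat X^n_i(0)}>\delta\Big)=0\quad\text{for all }\theta,\delta>0.$$
Then $\hat X^n$ converges in law in $D([0,\infty),\mathbb R_+^\infty)$ to the ranked solution of (2) started from $\mu$.

**(K3)** (Theorem 2.3.) Every $\nu_A$ with $A>b$ is stationary for $Q_t$.

**(K4)** (Theorem 2.6.) A modified *system with pauses* has independent geometric stationary gaps. For $i\ge2$, gap $i$ vanishes with probability $1-\lambda^{n-i+1}$. The scaled stationary law of this system converges to $\nu_a$.

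For the original system, convergence of stationary laws was known for a fixed number of servers [BBE]. Under (1), this convergence and metastability are posed as open problems in [BBL, Section 1.3 and Remark 4]. The later stationary limit theorems of You [Y] and Kalimulina [Ka] concern idle-priority and shortest-of-$d$ routing, and do not cover this model. I know of no later progress on these two problems.

For the Atlas model without a wall, stationary laws were found in [PP, ST], sufficient conditions for attraction in [DJO, BB1], and extremality in [BB2]. The last paper lists the full classification as open. Our classification uses the wall and makes no claim about that model.

### 1.3 New results

Define a probability measure on $\mathbb N_0^m$ by
$$\Pi(x)\ \propto\ \lambda^{S(x)}(1+\beta/\lambda)^{M(x)}.$$

**Theorem 1 (steady state).** For all $m,\lambda,\beta$ with $\varepsilon>0$:

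(a) $\displaystyle d_{TV}(\pi,\Pi)\le 12\,\frac{\alpha^2\beta}{\varepsilon^2}\log\frac e\gamma$.

(b) $\Pi\preceq\pi$, and $\displaystyle\sum_{i=1}^m\big|\pi(x_{(i)}\le k)-\Pi(x_{(i)}\le k)\big|\le\frac{\alpha^2\beta}{\varepsilon^2}$ for every $k$.

(c) $\displaystyle 0\le\frac{\alpha}{\varepsilon(1-\lambda^m)}-\pi(M+1)\le\frac{\alpha\beta}{\varepsilon^2}$.

**Corollary 2.** Under (1), the following hold in steady state as $n\to\infty$.

(a) $cn^{-1/2}\le d_{TV}(\pi,\Pi)\le Cn^{-1/2}\log n$, with positive constants depending only on $a,b$.

(b) $\hat X^n(0)\Rightarrow\nu_a$.

(c) The variable $an^{-3/2}X_{(n)}-\log n$ converges to the standard Gumbel law, and
$$\pi M=\frac{\sqrt n}{a-b}+O(1),\qquad \frac{\pi S}{n}=\frac{n^{3/2}}a+\frac{b\sqrt n}{a(a-b)}+O(1).$$

(d) The total variation distance between the ranked stationary laws of the original system and of the system with pauses tends to 1.

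Part (b) solves the first open problem. By (d), the system with pauses cannot replace $\Pi$ in (a). I do not know whether the logarithm in (a) is necessary.

**Theorem 3 (equilibria of the limit).** For $x\in\Lambda_0$, the following are equivalent.

(i) $i/x_i\to A$ for some $A\in(b,\infty)$.

(ii) $Q_t(x,\cdot)$ converges weakly, as $t\to\infty$, to a law carried by $\Lambda_0$.

(iii) $t^{-1}\int_0^tQ_s(x,\cdot)\,ds$ converges weakly to a law carried by $\Lambda_0$.

In that case both limits equal $\nu_A$. The stationary laws on $\Lambda_0$ are exactly the mixtures of the laws $\nu_A$, $A>b$.

The next theorem extends (K2) beyond bounded times. For a deterministic initial state, put
$$A_n(t)=\mathbb E\,\#\{i:X^0_i(nt)\le\sqrt n\}.$$
This quantity involves only independent M/M/1 queues.

**Theorem 4 (all time scales).** Assume (1), and let $t_n\to\infty$ at any rate. Suppose the deterministic initial states $x^n$ satisfy, for some $c_0\in(b/a,1]$ and $C_0<\infty$,
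$$c_0\,n(1-\lambda^{k+1})-C_0\ \le\ H_k(x^n)\ \le\ C_0\big(\sqrt{t_n}+k/\sqrt n\big)\qquad\text{for all }k\ge0. \tag{3}$$
Then $A_n(t_n)$ is bounded and $\liminf A_n(t_n)\ge c_0a>b$. Along any subsequence on which $A_n(t_n)\to A$, the process $\hat X^n(t_n+\cdot)$ converges in law in $D([0,\infty),\mathbb R_+^\infty)$ to the stationary ranked solution of (2) with marginal $\nu_A$.

The constant $b/a$ is the stability threshold: $c_0n$ servers can carry the JSQ stream exactly when $c_0>b/a$. The upper bound in (3) is automatic if $\liminf t_n/n^2>0$.

**Corollary 5 (metastability).** Let $a'>b$, and put $F(z)=1-e^{-a'z^+}$ and $\bar H_k=nF(kn^{-3/2})$. Run the $(a,b)$ system from random initial states with the following property. For each $\delta>0$ there is $J$ such that, for large $n$,
$$\mathbb P\big(|H_k(X(0))-\bar H_k|\le\delta\bar H_k+J\ \text{ for all }k\big)\ge1-\delta. \tag{4}$$
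The stationary law of the $(a',b)$ system has this property. If $t_n\to\infty$ and $t_n/n^2\to s\in[0,\infty]$, then $\hat X^n(t_n+\cdot)$ converges to the stationary process with marginal $\nu_{A(s)}$. Here $A(0)=a'$, $A(\infty)=a$, and
$$A(s)=s^{-1}\,\mathbb E[\zeta F(\zeta)],\qquad \zeta\sim N(as,2s),\qquad 0<s<\infty.$$
If $a'\ne a$ and $0<s<\infty$, then $A(s)$ lies strictly between $a'$ and $a$.

Thus the shortest queues keep the equilibrium $\nu_{a'}$ throughout $1\ll t\ll n^2$. On the scale $n^2$ they pass through a continuum of equilibria, and for $t\gg n^2$ they reach $\nu_a$.

**Methods and credit.** Monotone couplings and second-class particles are classical [L]. Comparing generators follows Stein's method for steady states [BD]. Lemma 8(a) is a supermodularity property of the kind familiar in queueing control [H], and Lemma 7 is a standard hitting estimate (compare [LPW, Chapter 17]). The main new steps are the comparison with two reversible chains and the gradient bound in Lemma 8(b).

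## 2. Couplings

Unless stated otherwise, ties go to the smallest index, and all copies of the system use the same Poisson arrival, service and JSQ clocks.

For symmetric $f$, let $\nabla f(x)=f(x+e_i)-f(x)$, where $i$ is any minimizer of $x$. On symmetric functions the generator is $\mathcal L=\mathcal L^0+\beta\nabla$, where $\mathcal L^0$ generates the free system. Let $P_t$ be the semigroup. Jump rates are bounded, so Kolmogorov's equations hold for functions of polynomial growth.

**Lemma 6.** Let $j\in\mathbb N_0$. If $X(0)\le X'(0)+j$, then $X(t)\le X'(t)+j$ for all $t$. Some, but not all, coordinates of $X'$ may be $+\infty$, representing absent servers. Also $X^0(t)\le X(t)$ when both start from the same state.

*Proof.* The arrival and service maps are increasing. For the JSQ map, let $x\le x'$ and let $i$ be the first minimizer of $x$. The order can fail only if $x_i=x_i'$. In that case $i$ is also the first minimizer of $x'$, so the order is preserved.

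Each of the three maps also satisfies $\Phi(x+j)\le\Phi(x)+j$, which gives the first claim. The last claim holds because the JSQ map only adds jobs. ∎

**Lemma 7.** Let $R$ be a process on $\mathbb N_0$ with jumps $\pm1$ and bounded intensities, absorbed at 0, with $R_0$ deterministic. Suppose that while $R>0$, the downward intensity is at least 1 and at least the upward intensity. Then $\mathbb P(R_t>0)\le3R_0/\sqrt t$.

*Proof.* We may assume $1\le R_0<\sqrt t$. Let $K=\lceil\sqrt t\rceil\le2\sqrt t$, and let $\sigma$ be the exit time from $(0,K)$. Since $R$ is a supermartingale, $\mathbb P(R_\sigma=K)\le R_0/K$.

The function $r(2K-r)$ is increasing on $[0,K]$ and has second difference $-2$. Its drift along $R$ is therefore at most $-2$ before $\sigma$, so $\mathbb E\sigma\le KR_0$. Hence $\mathbb P(R_t>0)\le R_0/K+KR_0/t\le 3R_0/\sqrt t$. ∎

**Lemma 8.** (a) The function $\nabla P_tS$ is symmetric and increasing.

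(b) If $f$ is symmetric with values in $[0,1]$, then
$$|\nabla P_{2t}f|\le\min(1,3t^{-1/2})\,\nabla P_tS.$$

*Proof.* Sort $x$ in decreasing order, so that $x_m=M(x)$, and start $X$ from $x$. Let $\tau$ be the first time the service clock of queue $m$ rings while that queue is empty. Put
$$X'(t)=X(t)+\mathbf 1\{t<\tau\}e_m.$$
Every JSQ arrival of $X$ goes to a shortest queue of $X'$. This is clear if it goes to a queue $i\ne m$. If it goes to queue $m$, which loses all ties, then $X_m+1\le X_i$ for all $i\ne m$. So $X'$ is a copy of the system started from $x+e_m$, with a different tie-breaking rule. For symmetric $h$ we get
$$\nabla P_th(x)=\mathbb E_x\big[h(X(t)+e_m)-h(X(t));\ \tau>t\big]. \tag{5}$$
In particular, $\nabla P_tS(x)=\mathbb P_x(\tau>t)$. Sorting preserves order, and $\tau$ is increasing in the initial state by Lemma 6. This proves (a).

For (b), apply (5) with $h=P_tf$. It remains to show that $|P_tf(y+e_m)-P_tf(y)|\le3t^{-1/2}$ for every $y$.

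Couple copies $X,X''$ started from $y$ and $y+e_m$ as follows. They share the JSQ clock. They share the arrival and service clocks of queue $i$ while $X_i=X_i''$, and use independent ones otherwise. This preserves $X\le X''$.

The process $R=S(X'')-S(X)$ does not change at shared events. Each coordinate with $X_i<X''_i$ lowers $R$ at rate $\lambda+1$ and raises it at rate $\lambda+\mathbf 1\{X_i>0\}$. By Lemma 7, $\mathbb P(X(t)\ne X''(t))\le3t^{-1/2}$. ∎

## 3. The steady state

### 3.1 Proof of Theorem 1

**Step 1: two reversible chains.** Let $\xi_1,\dots,\xi_m$ be independent with $\mathbb P(\xi_i=k)=\gamma\lambda^k$. Let $W$ be $\xi$ conditioned on $M(\xi)=0$.

For $\rho\in(0,1)$, let $\Pi_\rho$ be the law of $W+\kappa$, where $\kappa$ is independent of $W$ and $\mathbb P(\kappa=k)=(1-\rho)\rho^k$. Then
$$\Pi_\rho(x)\propto\lambda^{S(x)}(\rho\lambda^{-m})^{M(x)}.$$
In particular, $\Pi_{\lambda^m}$ is the law of $\xi$, so $W$ has the law of $\xi-M(\xi)$.

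Let $\mathcal T$ be the event that the minimum is attained more than once. Under $\Pi_\rho$ it is independent of $M$, and
$$u:=\Pi_\rho(\mathcal T^c)=\frac{\alpha\lambda^{m-1}}{1-\lambda^m}\ge\lambda^{m-1}.$$

Take $\rho=\lambda^{m-1}(\lambda+\beta')$, which is equivalent to
$$1-\rho=(1-\lambda^m)(\alpha-\beta'u)/\alpha.$$
The ratio $\Pi_\rho(x+e_i)/\Pi_\rho(x)$ equals $\lambda+\beta'$ if $i$ is the unique minimizer of $x$, and equals $\lambda$ otherwise. So $\Pi_\rho$ is reversible for $\mathcal L^0+\beta'\mathbf 1_{\mathcal T^c}\nabla$.

The choice $\beta'=\beta$ gives $\Pi$. Let $\Pi_+$ be the law given by $\beta'=\beta/u$. In both cases $\rho<1$, because $\varepsilon>0$. Subtracting generators gives, for symmetric $f$ of polynomial growth,
$$\Pi(\mathcal Lf)=\beta\,\Pi(\nabla f;\mathcal T), \tag{6}$$
$$\Pi_+(\mathcal Lf)=\beta(1-u)\big[\Pi_+(\nabla f\mid\mathcal T)-\Pi_+(\nabla f\mid\mathcal T^c)\big]. \tag{7}$$
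Since $1-u\le1-\lambda^m$,
$$G:=\gamma(\Pi_+S-\Pi S)=\alpha(\Pi_+M-\Pi M)=\frac{\alpha^2\beta(1-u)}{(1-\lambda^m)\,\varepsilon\,(\alpha-\beta u)}\le\frac{\alpha^2\beta}{\varepsilon^2}. \tag{8}$$

**Step 2: the upper comparison.** Under $\Pi_+$, the number of minimizers is independent of $M$. Given $M$ and the set of minimizers, the other coordinates are independent copies of $M+1+\xi_1$. So a sample conditioned on $\mathcal T$ can be obtained from one conditioned on $\mathcal T^c$ by lowering some coordinates to $M$. Hence $\Pi_+(\cdot\mid\mathcal T)\preceq\Pi_+(\cdot\mid\mathcal T^c)$.

By (7) and Lemma 8(a),
$$\frac d{dt}\Pi_+P_tS=\Pi_+(\mathcal LP_tS)\le0.$$
The irreducible ranked chain is therefore positive recurrent, and $\pi S\le\Pi_+S$ by Fatou's lemma.

Put $V(x)=\sum_ix_i(x_i+1)/2$ and $H_{-1}=0$. Direct computation gives, for $k\ge0$,
$$\mathcal LV=m\lambda-\gamma S+\beta(M+1),$$
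$$\mathcal L\sum_i(x_i-k)^+=H_k-\lambda H_{k-1}-\alpha+\beta\mathbf 1\{M\ge k\}.$$
Both test functions have increments $O(1+S)$. By truncation and dominated convergence, both right sides have $\pi$-mean zero. The same argument applies to the two reversible chains, where we also use the independence of $M$ and $\mathcal T$. Thus, for $(\mu,\beta_\mu)$ equal to $(\pi,\beta)$, $(\Pi_+,\beta)$ or $(\Pi,\beta u)$,
$$\gamma\,\mu S=m\lambda+\beta_\mu\,\mu(M+1), \tag{9}$$
$$\mu H_k=\lambda\,\mu H_{k-1}+\alpha-\beta_\mu\,\mu(M\ge k). \tag{10}$$
By (9), the inequality $\pi S\le\Pi_+S$ gives $\pi M\le\Pi_+M$.

**Step 3: the lower comparison.** Let $\mu_t=\Pi P_t$. By (6),
$$\frac d{dt}\mu_tf=\beta\,\Pi(\nabla P_tf;\mathcal T). \tag{11}$$
By Lemma 6, this is nonnegative for symmetric increasing $f$. Since $\mu_t\to\pi$, we get $\Pi\preceq\mu_t\preceq\pi$. So $\Pi M\le\pi M\le\Pi_+M$. Together with (8) and $\Pi_+(M+1)=\alpha/(\varepsilon(1-\lambda^m))$, this proves (c).

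The sum in (b) equals $d_k:=\Pi H_k-\pi H_k$. By (10),
$$d_k=\lambda d_{k-1}+\beta\big[\pi(M\ge k)-u\,\Pi(M\ge k)\big],\qquad d_{-1}=0.$$
Each bracket is nonnegative. Summing and using (9),
$$d_k\le\beta\pi(M+1)-\beta u\,\Pi(M+1)=\gamma(\pi S-\Pi S)\le G.$$
This proves (b).

**Step 4: total variation.** Put $d_k(t)=\Pi H_k-\mu_tH_k$, so that $0\le d_k(t)\le d_k\le G$. Let
$$g(t)=\mu_tS-\Pi S=\sum_{k\ge0}d_k(t).$$
Using $\mu_tS\ge\Pi S$, $\mu_tM\le\Pi_+M$ and (9),
$$\frac d{dt}\mu_tV\le m\lambda-\gamma\Pi S+\beta\Pi_+(M+1)=G.$$
Therefore $\sum_k(k+1)d_k(t)=\mu_tV-\Pi V\le Gt$. Splitting the sum for $g(t)$ at $k+1=\sqrt t$ gives $g(t)\le2G\sqrt t$. Also $g(t)\le\Pi_+S-\Pi S=G/\gamma$.

Let $f$ be symmetric with values in $[0,1]$. By (11), $g'(t)=\beta\Pi(\nabla P_tS;\mathcal T)$. Integrate (11), apply Lemma 8(b), and integrate by parts:
$$|\pi f-\Pi f|\le2\int_0^\infty\min(1,3t^{-1/2})\,g'(t)\,dt\le2g(1)+3\int_1^\infty g(t)\,t^{-3/2}\,dt.$$
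Use $g(t)\le2G\sqrt t$ up to $t=\gamma^{-2}$ and $g(t)\le G/\gamma$ afterwards. The right side is at most
$$4G+12G\log(1/\gamma)+6G\le12G\log(e/\gamma).$$
Both laws are exchangeable, so symmetric test functions suffice. This proves (a). ∎

### 3.2 Proof of Corollary 2

Under (1), $1-u\sim a/(2\sqrt n)$. Under $\Pi$, the variable $M/\sqrt n$ converges to an exponential of rate $a-b$.

**(a)** The upper bound is Theorem 1(a). For the lower bound, let
$$\Psi(x)=\sum_i(2-x_i/\sqrt n)^+,\qquad f=1-\min(\Psi,K)/K,$$
with $K$ chosen below. The function $f$ is symmetric and increasing, with values in $[0,1]$. Draw $x$ from $\Pi(\cdot\mid\mathcal T)$ and run the coupling in (5).

There are $c,\delta>0$ such that, for large $n$, with probability at least $2c$,
$$\sqrt n/2\le x_m\le\sqrt n\qquad\text{and}\qquad\sup_{t\le\delta n}|X_m(t)-x_m|<\sqrt n/2.$$
Indeed, Kolmogorov's inequality controls the two clocks of queue $m$, and the JSQ clock rings $b\delta\sqrt n$ times on average. On this event $\tau>\delta n$.

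Given the positions of the first two zeros of $W$, its other coordinates are independent and each stochastically dominates $\xi_1$. The law of $\xi_1$ is stationary for a free queue. Hence
$$\mathbb E\Psi(X(t))\le4+n\,\mathbb E(2-\xi_1/\sqrt n)^+\le C.$$
Take $K=C/c$. By Markov's inequality and (5), $\Pi(\nabla P_tf\mid\mathcal T)\ge c/(K\sqrt n)$ for $t\le\delta n$. Then (11) gives
$$\pi f-\Pi f\ge\beta(1-u)\,\delta n\,\frac{c}{K\sqrt n}\ge c'n^{-1/2}.$$

**(b), (c)** The mean formulas follow from Theorem 1(c) and (9). For the limit laws, (a) lets us replace $\pi$ by $\Pi$. Write $\xi_i=\lfloor E_i/\log(1/\lambda)\rfloor$ with independent standard exponentials $E_i$. The spacings $E_{(i)}-E_{(i-1)}$ are independent exponentials of rates $n-i+1$. So the first gaps of $W/\sqrt n$ above its minimum converge to independent exponentials of rate $a$, which proves (b). Under $\Pi$ the maximum is $\max_i\xi_i+O_{\mathbb P}(\sqrt n)$, which gives the Gumbel limit.

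**(d)** Count the indices $i\ge2$ with $x_{(i)}=x_{(i-1)}$. By (K4), in the system with pauses this count is $(a/2+o_{\mathbb P}(1))\sqrt n$.

Under $\Pi$, the count is at most the number of pairs $i<j$ with $\xi_i=\xi_j$. That number has mean $\binom n2\gamma/(1+\lambda)\sim a\sqrt n/4$ and variance $O(n^2\gamma+n^3\gamma^2)=O(\sqrt n)$. Chebyshev's inequality and (a) finish the proof. ∎

## 4. The reflected Atlas model

### 4.1 Preliminaries

For a nondecreasing sequence $x$ in $\mathbb R_+$, put
$$N_x(y)=\#\{i:x_i\le y\},\qquad F_\theta(x)=\sum_ie^{-\theta x_i}.$$
Let $\Lambda_1\subset\Lambda_0$ be the set on which $F_\theta<\infty$ for all $\theta>0$. Since $Ne^{-\theta x_N/2}\le F_{\theta/2}(x)$,
$$\sum_{i\ge N}e^{-\theta x_i}\le F_{\theta/2}(x)^2/N. \tag{12}$$

Start (2) from a law with $\mathbb EF_\theta<\infty$. Itô's formula for $e^{-\theta Y_i}$ shows that both $\mathbb Ee^{-\theta Y_i(t)}$ and $\theta\,\mathbb EL_i(t)$ are at most $e^{\theta^2t}\mathbb Ee^{-\theta Y_i(0)}$. So $Q_t$ preserves $\Lambda_1$, and we may sum Itô's formula over $i$. With $\ell(t)=\sum_i\mathbb EL_i(t)$,
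$$\mathbb EF_\theta(Y(t))-\mathbb EF_\theta(Y(0))=\theta\int_0^t\mathbb E\big[\theta F_\theta(Y(s))-be^{-\theta M(Y(s))}\big]ds-\theta\ell(t). \tag{13}$$

For a law $\mu$, let $\mu+j$ and $(\mu-j)^+$ be its images under the corresponding coordinatewise maps. For $x,y\in\Lambda_1$ and $j\ge0$,
$$x\le y+j\quad\Longrightarrow\quad Q_t(x,\cdot)\preceq Q_t(y,\cdot)+j. \tag{14}$$
To see this, apply Lemma 6 to the states $(\lfloor\sqrt nx_i\rfloor)_{i\le n}$ and $(\lfloor\sqrt ny_i\rfloor)_{i\le n}$ with shift $\lceil\sqrt nj\rceil$. Then pass to the limit using (K2).

**Lemma 9.** For $A>b$ and $j\ge0$, both $\nu_t^+=(\nu_A+j)Q_t$ and $\nu_t^-=(\nu_A-j)^+Q_t$ converge weakly to $\nu_A$ as $t\to\infty$.

*Proof.* By (14) and (K3),
$$\nu_0^-\preceq\nu_t^-\preceq\nu_A\preceq\nu_t^+\preceq\nu_0^+.$$
The first inequality follows from $\nu_A\preceq\nu_t^-+j$. Applying $Q_s$ shows that $\nu_t^-$ increases and $\nu_t^+$ decreases in $t$. Hence
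$$\phi_t(\theta)=(\nu_t^--\nu_t^+)F_\theta,\qquad\psi_t(\theta)=(\nu_t^--\nu_t^+)e^{-\theta M}$$
decrease to limits $\phi(\theta)$ and $\psi(\theta)$. We have $0\le\psi\le\phi$, because $\phi_t$ is a series of nonnegative terms whose first term is $\psi_t$.

Subtract the two instances of (13), divide by $\theta t$, and let $t\to\infty$. This gives
$$\theta\phi(\theta)-b\psi(\theta)=\lim_{t\to\infty}\frac{\ell^-(t)-\ell^+(t)}t,$$
and the right side does not depend on $\theta$.

Since $\nu_AF_\theta\le(A+\theta)/\theta$, we have $\theta\phi(\theta)\le(e^{\theta j}-e^{-\theta j})(A+\theta)$. Also $\psi(\theta)\le2\theta j$. Letting $\theta\downarrow0$ shows that the right side is zero.

Now take $\theta>b$. Then $\theta\phi(\theta)=b\psi(\theta)\le b\phi(\theta)$, so $\phi(\theta)=0$. Under monotone couplings of $y^\pm\sim\nu_t^\pm$ with $y\sim\nu_A$, this gives $\sum_i\mathbb E|e^{-\theta y_i^\pm}-e^{-\theta y_i}|\to0$. ∎

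For $0<2\delta<A-b$, let $\mathcal K=\mathcal K(A,\delta,J)$ be the set of nondecreasing sequences with $|N_x(y)-Ay|\le\delta y+J$ for all $y\ge0$.

**Lemma 10.** We have $\mathcal K\subset\Lambda_1$. For every continuous increasing $f:\mathbb R_+^\infty\to[0,1]$,
$$\nu_{A+2\delta}f\le\liminf_{t\to\infty}\inf_{\mathcal K}Q_tf,\qquad\limsup_{t\to\infty}\sup_{\mathcal K}Q_tf\le\nu_{A-2\delta}f.$$

*Proof.* Every $x\in\mathcal K$ satisfies
$$\frac{i-J}{A+\delta}\le x_i\le\frac{i+J}{A-\delta},$$
so $x\in\Lambda_1$. Let $y'\sim\nu_{A+2\delta}$ and $y''\sim\nu_{A-2\delta}$. By the strong law of large numbers, the probability that $(y'-j)^+\le x\le y''+j$ for all $x\in\mathcal K$ tends to 1 as $j\to\infty$. Apply (14) and Lemma 9, and then let $j\to\infty$. ∎

Such functions $f$ determine weak convergence, since they include $1-\exp(-\sum_{i\le k}\theta_ix_i)$ for $\theta_i\ge0$. Also, $A\mapsto\nu_A$ is weakly continuous.

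### 4.2 Proof of Theorem 3

Under (i), for every small $\delta$ we have $x\in\mathcal K(A,\delta,J)$ for some $J$. Lemma 10 then gives $Q_t(x,\cdot)\Rightarrow\nu_A$. Clearly (ii) implies (iii). Now assume (iii), with limit $\nu$.

**Step 1: $N_x$ grows at most linearly.** Let $Y_i^0$ be the driftless reflected Brownian motion started from $x_i$ and driven by $\sqrt2B_i$, with reflection term $L_i^0$. These processes are independent, and $Y_i^0\le Y_i$. If $O_i(t)$ is the time that $Y_i$ spends as the minimum up to $t$, then
$$(Y_i-Y_i^0)+(L_i^0-L_i)=bO_i,\qquad\sum_iO_i(t)=t.$$
Let $w(y)=((1-y)^+)^3$, so that $-3=w'(0)\le w'\le0$. Itô's formula gives
$$\mathbb E\int_0^t\big[w''(Y_i^0)-w''(Y_i)\big]ds\le\mathbb E\big[w(Y_i^0(t))-w(Y_i(t))\big]+3\mathbb E\big[L_i^0(t)-L_i(t)\big]\le3b\,\mathbb EO_i(t).$$
Put $\Psi(y)=\sum_i(1-y_i)^+$, and let $U$ be an independent uniform time in $[0,t]$. Summing over $i$, the nonnegative variable $\Psi(Y^0(U))-\Psi(Y(U))$ has mean at most $b/2$.

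For ranked $y$, the event $\Psi(y)\ge k$ implies $y_k\le1$. So by (iii) and $\nu(\Lambda_0)=1$, the variable $\Psi(Y(U))$ is tight as $t\to\infty$. Hence so is $\Psi(Y^0(U))$.

For $t\ge2$ and $s\in[t/2,t]$, the variable $\Psi(Y^0(s))$ is a sum of independent $[0,1]$-valued variables. By the Gaussian transition density, its mean is at least $cN_x(\sqrt t)/\sqrt t$. Its variance is at most its mean. Tightness and Chebyshev's inequality therefore force $N_x(y)\le C(1+y)$ for all $y$.

**Step 2: moments.** By Step 1, $x_i\ge(i/C-1)^+$. So $Y_i^0(s)$ stochastically dominates $|i/C+\sqrt2B_1(s)|-1$. Since $\sup_z\sum_ie^{-\theta|i/C+z|}<\infty$, the mean of $F_\theta(Y^0(s))$ is bounded in $s$. By independence, so is its second moment. Thus
$$\sup_s\mathbb EF_\theta(Y(s))^2<\infty\qquad\text{for every }\theta>0.$$
With (12) and (iii), this gives $t^{-1}\int_0^tQ_sF_\theta(x)\,ds\to\nu F_\theta<\infty$. Taking $\theta=b+1$ in (13),
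$$\ell(t)/t\to\ell_\infty:=\theta\,\nu F_\theta-b\,\nu e^{-\theta M}\ge\nu e^{-\theta M}>0.$$

**Step 3: the density.** For any $\theta>0$, solve (13) with the integrating factor $e^{-\theta^2t}$. Since $\mathbb EF_\theta(Y(t))$ is bounded,
$$\theta F_\theta(x)=\theta^2\int_0^\infty e^{-\theta^2t}\Big(b\,\mathbb Ee^{-\theta M(Y(t))}\,dt+d\ell(t)\Big).$$
Cesàro convergence implies Abel convergence, so the Abel averages of the laws of $M(Y(t))$ are tight as $\theta\downarrow0$. The right side therefore tends to $A:=b+\ell_\infty\in(b,\infty)$.

Karamata's Tauberian theorem [F, XIII.5] says that $\int e^{-\theta y}\,dN_x(y)\sim A/\theta$ as $\theta\downarrow0$ implies $N_x(y)\sim Ay$ as $y\to\infty$. This is (i).

**Classification.** Let $\nu$ be stationary on $\Lambda_0$. Apply Birkhoff's theorem to the stationary ranked process and a countable convergence-determining class. The occupation measures converge weakly, almost surely, to a random probability measure with mean $\nu$. That measure is almost surely carried by $\Lambda_0$.

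Conditioning on the initial state and using bounded convergence shows that (iii) holds for $\nu$-almost every $x$. So $A(x)=\lim i/x_i\in(b,\infty)$ exists almost surely, and
$$\nu=\lim_{t\to\infty}\nu Q_t=\int\nu_{A(x)}\,\nu(dx).$$
Conversely, every mixture is stationary by (K3). ∎

## 5. All time scales

Throughout this section we assume (1).

### 5.1 Two tools

**Lemma 11.** Let $A>0$, and let $N$ be a random nonnegative nondecreasing function with $\mathbb E|N(y)-Ay|\le C(1+\sqrt y)$ for all $y\ge0$. For each $\delta>0$ there is $J=J(A,C,\delta)$ such that
$$\mathbb P\big(|N(y)-Ay|\le\delta y+J\text{ for all }y\big)\ge1-\delta.$$

*Proof.* At $y_l=(1+\eta)^l$, Markov's inequality gives $\mathbb P(|N(y_l)-Ay_l|>\eta y_l)\le2C/(\eta\sqrt{y_l})$. Choose $l_0$ so that these bounds sum to at most $\delta$ over $l\ge l_0$. For $\eta$ small in terms of $A$ and $\delta$, monotonicity gives the claim with $J=(A+\eta)y_{l_0}$. ∎

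The lemma applies to the counting function of $m$ independent uniform points in $[0,m]$, extended by $N(y)=y$ for $y>m$. By the quantile transform, the geometric vector $\xi$ of Section 3 satisfies
$$\mathbb P\big(|H_k(\xi)-m(1-\lambda^{k+1})|\le\delta m(1-\lambda^{k+1})+J\text{ for all }k\big)\ge1-\delta, \tag{15}$$
with $J$ depending only on $\delta$.

The second tool is a linear equation for the counts. Let $Z_t$ be the walk on $\mathbb Z$, started at 0, that jumps up at rate 1 and down at rate $\lambda$. Let $p_t(k,l)$, for $k,l\ge0$, be the kernel of this walk killed at $-1$. We have
$$\mathcal LH_k=H_{k+1}-(1+\lambda)H_k+\lambda H_{k-1}-\beta\mathbf 1\{M=k\}.$$
For the initial state $x$, Duhamel's formula therefore gives
$$h_k(t):=\mathbb EH_k(X^0(t))=\sum_lp_t(k,l)H_l(x), \tag{16}$$
$$\mathbb E\big[H_k(X^0(t))-H_k(X(t))\big]=\beta\int_0^t\mathbb E\,p_s\big(k,M(X(t-s))\big)\,ds. \tag{17}$$

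We need three properties of the kernel:
$$\sum_lp_t(k,l)(1-\lambda^{l+1})=1-\lambda^{k+1},\qquad\sum_lp_t(k,l)\le(k+1)(\gamma+3t^{-1/2}), \tag{18}$$
$$p_t(k,l)\le C\min\{t^{-1/2},\ (k+1)(l+1)t^{-3/2}\}. \tag{19}$$

The identity in (18) holds because $1-\lambda^{k+1}$ is the probability of never being killed. This probability is at most $(k+1)\gamma$. Conditioned on being killed, the walk has its two rates interchanged, so Lemma 7 gives the inequality in (18).

For (19), first note that $p_t(k,l)\le Ct^{-1/2}$, by the bound on the largest Poisson probability. The transpose of $p_t$ is the killed kernel with interchanged rates, whose mean lifetime from $l$ is $(l+1)/\gamma$. So Lemma 7 and Markov's inequality give
$$\sum_zp_t(z,l)\le(l+1)\min\{3t^{-1/2},(\gamma t)^{-1}\}.$$
By Chapman–Kolmogorov,
$$p_{3t}(k,l)\le\Big(\sum_zp_t(k,z)\Big)\,Ct^{-1/2}\,\Big(\sum_zp_t(z,l)\Big)\le10C(k+1)(l+1)t^{-3/2}.$$

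### 5.2 Proof of Theorem 4

Constants may depend on $a,b,c_0,C_0$, and $n$ is large. We may assume that $x^n$ is sorted in increasing order.

**Step 1: a bound on the minimum, uniform in time.** Fix $b/a<c_1<c_2<c_0$. Let $m=\lfloor c_1n\rfloor$, and let $\xi$ be the geometric vector of length $m$. By (15), there is an event $\mathcal E$ of probability at least $1/2$ on which
$$H_k(\xi)\le c_2n(1-\lambda^{k+1})+J\quad\text{for all }k.$$
Let $j=\lceil K\sqrt n\rceil$. By (3),
$$H_{k+j}(x^n)\ge c_2n(1-\lambda^{k+1})+(c_0-c_2)n(1-\lambda^j)-C_0.$$
Since $n(1-\lambda^j)\to aK$, a large fixed $K$ gives $H_k(\xi)\le H_{k+j}(x^n)$ for all $k$ on $\mathcal E$. Equivalently, $x_i^n\le\xi_{(i)}+j$ for $i\le m$.

Let $X'$ be the $m$-server system with the same $\lambda$ and $\beta$, started from the sorted $\xi$. Its slack $m\gamma-\beta$ is asymptotic to $(c_1a-b)/\sqrt n>0$. Its initial law is stochastically below its stationary law, by Theorem 1(b) and $\Pi_{\lambda^m}\preceq\Pi$. So Lemma 6 and Theorem 1(c) give $\sup_t\mathbb EM(X'(t))\le C\sqrt n$.

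On $\mathcal E$, Lemma 6 gives $M(X(t))\le M(X'(t))+j$. Since $X$ is independent of $\mathcal E$,
$$\sup_t\mathbb E\big[M(X(t))+1\big]\le C\sqrt n.$$
Inserting this and (19) into (17), we get for all $t$ and $k$
$$\mathbb E\big|H_k(X^0(t))-H_k(X(t))\big|\le C\beta\int_0^\infty\min\{s^{-1/2},(k+1)\sqrt n\,s^{-3/2}\}\,ds\le C\Big(\frac{k+1}{\sqrt n}\Big)^{1/2}. \tag{20}$$
Here we used $H_k(X^0)\ge H_k(X)$.

**Step 2: the free profile is locally linear.** Put $h^n(t,y)=h_{\lfloor\sqrt ny\rfloor}(nt)$, so that $A_n(t)=h^n(t,1)$. By (3) and $H_l\le n$,
$$H_l(x^n)\le C\min(\sqrt{t_n},n)+Cn(1-\lambda^{l+1}).$$
With (16) and (18), this gives
$$h^n(t,y)\le C(1+y)\qquad\text{for }t\ge t_n/2. \tag{21}$$
Similarly, with $k=\lfloor\sqrt n\rfloor$, the lower bound in (3) gives
$$A_n(t_n)\ge c_0n(1-\lambda^{k+1})-C_0(k+1)\big(\gamma+3(nt_n)^{-1/2}\big)\to c_0a.$$
This proves the claims about $A_n(t_n)$. From now on assume $A_n(t_n)\to A$. We show that
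$$h^n(t_n-r,y)\to Ay\qquad\text{for all }r\in\mathbb N_0,\ y>0. \tag{22}$$

By Helly's theorem, every subsequence has a further subsequence along which, for every $r$, the functions $h^n(t_n-r,\cdot)$ converge to a nondecreasing function $v_r$ at its continuity points. By (21), $v_r(y)\le C(1+y)$.

Let $T_s$ be the semigroup of $\sqrt2B$ killed at 0. The rescaled walk has drift $a/n\to0$. So (16), Donsker's theorem and (21) give
$$h^n(t_n-r,y)\to T_sv_{r+s}(y)\qquad\text{for every }y>0\text{ and every integer }s\ge1.$$
Hence $v_r=T_sv_{r+s}$ on $(0,\infty)$.

Now $T_sv_{r+s}$ is the convolution of a Gaussian density with the odd extension of $v_{r+s}$. Therefore $v_r(0+)=0$ and $|v_r''(y)|\le C(1+y+\sqrt s)/s$. Letting $s\to\infty$ shows that $v_r$ is a multiple of $y$. Since $T_s$ fixes the function $y$, the multiple does not depend on $r$. It equals $v_0(1)=A$, which proves (22).

**Step 3: identification of the limit.** The free count $H_k(X^0(t))$ is a sum of independent indicators, so its variance is at most its mean. With (20) and (22), this gives for $y>0$
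$$\limsup_{n\to\infty}\mathbb E\big|\#\{i\le n:\hat X_i^n(t_n-r)\le y\}-Ay\big|\le C(1+\sqrt y),$$
where $C$ does not depend on $r$. In particular, $\hat X^n(t_n-r)$ is tight. Given any subsequence, pass to a further one along which $\hat X^n(t_n-r)\Rightarrow\mu_r$ for every $r\in\mathbb N_0$.

By Fatou's lemma,
$$\int|N_x(y)-Ay|\,\mu_r(dx)\le C(1+\sqrt y).$$
This holds first for $y>0$ that is not an atom of any coordinate, and then for all $y$ by right continuity. By Lemma 11, for each small $\delta$ there is $J$, independent of $r$, such that
$$\mu_r(\mathcal K(A,\delta,J))\ge1-\delta.$$
In particular, $\mu_r(\Lambda_1)=1$.

By (21) and $X\ge X^0$, the expectation of $\sum_{i\le n}e^{-\theta\hat X_i^n(t_n-r)}$ is bounded for each $\theta>0$. By (12), the tail condition of (K2) holds at time $t_n-r$. The Markov property and (K2) now give $\mu_0=\mu_rQ_r$ for every $r$.

Let $r\to\infty$ and apply Lemma 10. For every continuous increasing $f$ with values in $[0,1]$,
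$$\nu_{A+2\delta}f-\delta\le\mu_0f\le\nu_{A-2\delta}f+\delta.$$
Letting $\delta\downarrow0$ gives $\mu_0=\nu_A$. So $\hat X^n(t_n)\Rightarrow\nu_A$. Applying (K2) from time $t_n$, together with (K3), completes the proof. ∎

### 5.3 Proof of Corollary 5

We use the elementary bound $\sup_{k\ge0}|e^{-\gamma k}-\lambda^{k+1}|=O(\gamma)=o(1/n)$, and its analogue for $a'$.

**The stationary $(a',b)$ system satisfies (4).** By Corollary 2(a), we may replace its law by that of a geometric vector with parameter $1-a'n^{-3/2}$, shifted by a scalar of size $O_{\mathbb P}(\sqrt n)$. The geometric vector satisfies (4) by (15). The shift changes only $J$, because $k\mapsto\bar H_k$ is $(a'/\sqrt n)$-Lipschitz on $\mathbb Z$.

**Condition (3).** By concavity, $\bar H_k\ge\min(1,a'/a)\,n(1-e^{-\gamma k})$. Also $\bar H_k\le a'k/\sqrt n$. So for small $\delta$, the event in (4) implies (3) with $c_0=(1-\delta)\min(1,a'/a)>b/a$.

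**The limit of $A_n(t_n)$.** Let $k=\lfloor\sqrt n\rfloor$, $t=nt_n$ and $\zeta_n=n^{-3/2}Z_t$. The reflection principle gives
$$p_t(k,l)=\mathbb P(Z_t=l-k)-\lambda^{k+1}\mathbb P(Z_t=l+k+2).$$
Since $\mathbb P(|Z_t|\le k+2)=O(t_n^{-1/2})\to0$,
$$\begin{aligned}\sum_lp_t(k,l)\bar H_l&=\mathbb E\big[\bar H_{Z_t+k}-\bar H_{Z_t-k-2}\big]+(1-\lambda^{k+1})\,\mathbb E\bar H_{Z_t-k-2}\\&=\mathbb E\big[2F'(\zeta_n)+aF(\zeta_n)\big]+o(1),\end{aligned}$$
where $F'(z)=a'e^{-a'z}\mathbf 1\{z>0\}$. The variable $\zeta_n$ has mean $at_n/n^2$ and variance $(1+\lambda)t_n/n^2$, and it is asymptotically normal after standardization. There are three cases.

- If $s=0$, then $\zeta_n\to0$ in probability and $\mathbb P(\zeta_n>0)\to1/2$. The limit is $a'$.
- If $s=\infty$, then $\zeta_n\to\infty$ in probability. The limit is $a$.
- If $0<s<\infty$, the limit is $\mathbb E[2F'(\zeta)+aF(\zeta)]$. By Gaussian integration by parts, this equals $s^{-1}\mathbb E[\zeta F(\zeta)]$.

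By (18), the constant $J$ in (4) contributes $o(1)$ to (16). Hence $A_n(t_n)$, as a function of the initial state, tends to $A(s)$ in probability.

Theorem 4 holds for every deterministic sequence of initial states. So for any $\eta_n\to0$, its convergence is uniform over states that satisfy (3) with given constants and $|A_n(t_n)-A(s)|\le\eta_n$. Conditioning on the initial state and letting $\delta\downarrow0$ proves the stated convergence.

**Strict interpolation.** Fix $0<s<\infty$. The quantity $s^{-1}\mathbb E[\zeta F(\zeta)]$ is strictly increasing in each of $a$ and $a'$. When $a'=a$, the density of $\zeta$ multiplied by $e^{-az}$ is the density of $-\zeta$. The quantity then equals $s^{-1}(\mathbb E\zeta^+-\mathbb E\zeta^-)=a$. So for $a'\ne a$ it lies strictly between $a$ and $a'$. ∎

## References

[BB1] S. Banerjee, A. Budhiraja. Domains of attraction of invariant distributions of the infinite Atlas model. *Ann. Probab.* 50 (2022), 1610–1646.

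[BB2] S. Banerjee, A. Budhiraja. Extremal invariant distributions of infinite Brownian particle systems with rank dependent drifts. arXiv:2207.08331.

[BBE] S. Banerjee, A. Budhiraja, B. Estevez. Load balancing in parallel queues and rank-based diffusions. *Math. Oper. Res.*

[BBL] S. Banerjee, A. Budhiraja, E. Loeser. Rank based routing in large server systems under extreme congestion. arXiv:2605.17677 (2026).

[BD] A. Braverman, J. G. Dai. Stein's method for steady-state diffusion approximations of M/Ph/n+M systems. *Ann. Appl. Probab.* 27 (2017).

[DJO] A. Dembo, M. Jara, S. Olla. The infinite Atlas process: convergence to equilibrium. *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019).

[F] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

[H] B. Hajek. Optimal control of two interacting service stations. *IEEE Trans. Automat. Control* 29 (1984).

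[Ka] E. Yu. Kalimulina. Critical heavy traffic and diffusion limits for shortest-of-$d$ dynamic routing. arXiv:2611.22569 (2026).

[L] T. M. Liggett. *Interacting Particle Systems*. Springer, 1985.

[LPW] D. A. Levin, Y. Peres, E. L. Wilmer. *Markov Chains and Mixing Times*. AMS, 2009.

[PP] S. Pal, J. Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. *Ann. Appl. Probab.* 18 (2008).

[ST] A. Sarantsev, L.-C. Tsai. Stationary gap distributions for infinite systems of competing Brownian particles. *Electron. J. Probab.* 22 (2017).

[Y] W. You. Routing information and stationary limits in many-server load balancing. arXiv:2611.19766 (2026).
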